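# Markovian Closures of Arbitrary Order for Weakly Coupled Dynamical Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Santos Gutiérrez, Lucarini, Chekroun and Ghil showed that the second-order parametrization of a weakly coupled system can be written as a Markovian model with a linear hidden layer. Their result requires an additive coupling spanned by finitely many Koopman eigenfunctions. We prove that such a model exists at every order $p$ in the coupling strength $\epsilon$, and that no eigenfunctions are needed. The hidden dynamics is an exponentially mixing diffusion of any dimension, and the coupling may be multiplicative and two-way.

The model reproduces multi-time correlations of the full system with error $\epsilon^{p+1}$, up to logarithms. This holds over fixed horizons for arbitrary analytic resolved dynamics, and uniformly in time under contraction and uniform mixing. The hidden layer is a Markov chain with at most $C(\tau\log^2(1/\epsilon))^{4p+1}$ states, where $\tau$ is the hidden mixing time. The bound involves neither the hidden dimension nor the time horizon. A lower bound shows that the exponent must grow linearly in $p$.

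> **A parametrization built from Gaussian noise and a memory kernel generally leaves an error of third order in the coupling. Here the hidden variables are replaced by a finite library of their own trajectory segments. Any order can then be reached, with a library whose size is a power of the logarithm of the error.**

## 1. Introduction and Motivation

A reduced model must account for the variables that it discards. These act on the resolved variables through fluctuations and through a delayed response, and both effects are costly to simulate as they stand. One therefore looks for a small auxiliary system that produces them and restores the Markov property. We ask how accurate such a system can be, and how large it has to be.

### 1.1 Markovian Forms of the Mori–Zwanzig Equation

The projection formalism of Mori and Zwanzig [2] identifies the noise and memory terms abstractly. Wouters and Lucarini (WL) [3] computed them to second order in a weak coupling. Theorem 2.1 of Santos Gutiérrez et al. [1] then recast the WL equation as

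$$\dot x=F(x)+\epsilon\,\Lambda\cdot Z,\qquad dZ=\big(DZ+\epsilon R(x)\big)\,dt+\Sigma\,dW. \tag{1.1}$$

This is the structure of the multilevel stochastic models used in empirical model reduction [4]. The theorem assumes an additive coupling that lies in the span of finitely many eigenfunctions of the hidden Koopman generator. It compares (1.1) with the WL equation, and gives no error bound relative to the full system.

Related results address parts of this problem. Wouters and Gottwald [5] fit surrogates to the Edgeworth corrections of slow–fast systems. Lang and Lu [6] bound the effect of changing the kernel of a generalized Langevin equation. Logarithmic bounds on the number of auxiliary modes are known for Gaussian quantum baths [7, 8], which are determined by their two-point function.

The model class used below is that of the conditional Markov chains of Crommelin and Vanden-Eijnden [9]; see also [10]. Matching moments by finitely many paths is the idea of cubature on Wiener space [11]. Recombining versions have a number of states that grows polynomially in time [12]. The closest result for a fixed finite chain is the Markov cubature of Filipović, Larsson and Pulido [13]. It treats polynomial processes, whose generators preserve finite-dimensional spaces, and it involves no feedback.

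### 1.2 Goals of This Paper

We construct closures of every order, bound their error relative to the full system, and determine their worst-case size up to a constant factor in the exponent. To our knowledge, no earlier result does this for non-Gaussian hidden dynamics with feedback.

The classical ingredients are the Chen–Fliess expansion [14], Berbee-type coupling [15], Richter's cubature theorem [16], Lindeberg's replacement method and Hankel rank [17]. Two steps make them work together here. First, the feedback is turned into rare random events, so that it stays causal and normalized after cubature. Second, the cubature is applied cyclically to overlapping blocks of time, so that one finite library serves all horizons.

Section 2 states the main theorem and Section 3 constructs the closure. Section 4 gives the lower bound, and Section 5 discusses limitations. The proofs are in the appendices.

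## 2. Markovian Representation to All Orders

### 2.1 The Coupled System

Let $x\in\mathbb R^d$, and let $y$ lie in a Euclidean space or torus of any dimension. We consider

$$\dot x=F(x)+\epsilon\sum_{\alpha=1}^m C_\alpha(x)\,c_\alpha(y), \tag{2.1a}$$

$$dy=\Big(G(y)+\epsilon\sum_{\alpha=1}^m b_\alpha(x)\,\sigma(y)v_\alpha(y)\Big)dt+\sigma(y)\,dW. \tag{2.1b}$$

The feedback acts in the range of the noise. For uniformly elliptic noise, (2.1) includes all bounded separable couplings. We make two assumptions.

**(H1)** An open set $\mathcal X\subseteq\mathbb R^d$ is forward invariant for

$$\dot x=F(x)+\epsilon\sum_\alpha C_\alpha(x)\eta_\alpha(t) \tag{2.2}$$

whenever $\epsilon\le\epsilon_0$ and the forcing $\eta$ is measurable with $|\eta_\alpha|\le1$. The functions $F,C_\alpha,b_\alpha$ are holomorphic on the complex $\rho$-neighborhood of $\mathcal X$. There they satisfy $|C_\alpha|,|b_\alpha|\le B$ and $|F|\le\rho/10$.

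For bounded $F$, the last inequality is only a choice of the unit of time.

**(H2)** The functions $c_\alpha,v_\alpha$ are Borel and bounded by 1 in norm. For $\epsilon=0$, Eq. (2.1b) has a unique nonexplosive weak solution from each point. This Markov process has laws $\mathbb P_y$, transition kernel $P_t$ and an invariant probability $\nu$. For some $\tau\ge1$,

$$\int\|P_t(y,\cdot)-\nu\|_{\rm TV}\,\nu(dy)\le e^{1-t/\tau}. \tag{2.3}$$

Condition (2.3) follows from geometric ergodicity with a $\nu$-integrable Lyapunov function. It holds, for instance, for every smooth drift on a torus with nondegenerate noise.

Put $M^\alpha_t=\int_0^t v_\alpha(y)\cdot dW$. By Girsanov's theorem, the coupled law is obtained as follows: drive (2.1a) by the uncoupled process, and reweight by

$$dw=\epsilon\, w\sum_\alpha b_\alpha(x)\,dM^\alpha,\qquad w_0=1. \tag{2.4}$$

The proofs use only this description. When $b=0$, the hidden process can thus be any càdlàg Markov process on a Polish space that satisfies (2.3). We start from $x(0)=x_0\in\mathcal X$ and $y(0)\sim\nu$.

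### 2.2 A Linear Hidden Layer with Finitely Many States

A *closure with $N$ states* is a process $(\hat x,Z)$ with $\hat x(0)=x_0$ and $Z_n$ in the standard basis of $\mathbb R^N$, such that

$$\frac{d\hat x}{dt}=F(\hat x)+\epsilon\sum_\alpha C_\alpha(\hat x)\,\Lambda_\alpha(t-n+1)\cdot Z_n,\qquad n-1\le t<n, \tag{2.5a}$$

$$Z_n=\big(D+\epsilon R(\hat x(n-1))\big)Z_{n-1}+\Xi_n. \tag{2.5b}$$

Here $\Lambda_\alpha:[0,1]\to[-1,1]^N$ stores the forcing segments. The matrix $D+\epsilon R(x)$ is column-stochastic, and $Z_n$ is drawn from its column indexed by $Z_{n-1}$. The noise $\Xi_n$ is the resulting martingale difference. As in (1.1), the hidden layer has a drift that is linear in $Z$.

Write $\ell=\log(1/\epsilon)$. Let $\Gamma_T\ge1$ bound the derivatives of orders $1,\dots,p+1$ of the solution maps of (2.2), between any two times in $[0,T]$ and for all admissible forcings.

**Theorem 2.1.** *Assume (H1) and (H2), and fix $p\ge1$. For each $\epsilon\le\epsilon_1$ there is a closure (2.5) with*

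$$N\le C\,(\tau\ell^2)^{4p+1} \tag{2.6}$$

*that has the following property. For all integers $T\ge1$ and $0\le t_1\le\dots\le t_k\le T$, and all test functions with $\|\varphi_i\|_{C^{p+1}(\mathcal X)}\le1$,*

$$\Big|\mathbb E\prod_{i=1}^k\varphi_i(x(t_i))-\mathbb E\prod_{i=1}^k\varphi_i(\hat x(t_i))\Big|\le C(\tau\ell\,\Gamma_T)^C\,T\,(1+\epsilon T)^{\frac{p+1}2}\,\epsilon^{p+1}. \tag{2.7}$$

*The constants $C$ and $\epsilon_1$ depend only on $p,d,m,\rho,B,\epsilon_0$, and in (2.7) also on $k$. The closure does not depend on $x_0$, $T$, $k$ or the $\varphi_i$. Each derivative of each column of $\epsilon R$ has $\ell^1$-norm $O(\epsilon\sqrt\ell)$.*

The proof is in Appendix B. From now on, $A\lesssim A'$ means $A\le C(\tau\ell)^CA'$.

**Corollary 2.2.** *The error in (2.7) satisfies the following bounds.*

1. *For any $F$ and fixed $T$, it is $\lesssim\epsilon^{p+1}$.*
2. *If $F=0$ and the $C_\alpha$ are constant, it is $\lesssim\epsilon^{(p-3)/2}$ up to the diffusive time $T=\epsilon^{-2}$.*
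3. *Suppose that $\mathcal X$ is bounded and convex, that $z\cdot DF(x)z\le-\lambda|z|^2$ with $\lambda>0$, and that (2.3) holds with a supremum over $y$ in place of the integral. Then, for small $\epsilon$, it is $\lesssim\epsilon^{p+1}$ uniformly over all integer times $t_1,\dots,t_k$.*

The constants may now depend on $T$ in case 1, and on $\lambda$ and $\operatorname{diam}\mathcal X$ in case 3. Since $p$ is arbitrary, every power of $\epsilon$ is attained in each case.

**Remark 2.3 (dimension).** The hidden system enters (2.6) and (2.7) only through $\tau$. For $d'$ independent components, each with mixing time $\tau_1$, subadditivity of total variation gives $\tau\le\tau_1(1+\log d')$. The closure then has size polylogarithmic in $d'$ and $1/\epsilon$.

**Remark 2.4 (uncoupled data).** The library $\Lambda$, the matrix $D$ and the law of $Z_0$ are built from the uncoupled hidden process. They depend on $F,C_\alpha,b_\alpha$ only through the constants in (H1). The resolved dynamics enters $R$ through the explicit functions $g_\iota$ of Section 3.1.

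**Remark 2.5 (unbounded couplings).** Suppose that, instead of being bounded, $c_\alpha$ and $v_\alpha$ satisfy

$$\mathbb P_\nu\Big(\sup_{s\le1}(|c_\alpha|+|v_\alpha|)(y_s)>r\Big)\le Ce^{-r^\delta/C}$$

for some $\delta>0$. Truncate them at $r=C'\ell^{1/\delta}$, and apply the theorem with coupling strength $\epsilon r$. The two coupled systems agree until the truncation is first used. By Step 1 of Appendix B, this occurs before time $T$ with probability $\lesssim T\epsilon^{p+1}$.

Hence (2.7) persists for test functions bounded by 1 on $\mathbb R^d$, with $\Gamma_T$ computed at strength $\epsilon r$. This covers polynomial couplings to Ornstein–Uhlenbeck variables, including the conceptual climate model of [1, Sec. 4].

### 2.3 Preliminary Example

The third-order error of (1.1) is present even in the most favorable case. Take

$$\dot x=\epsilon\, c(y),\quad x_0=0,\qquad dy=\sqrt2\,dW\ \text{ on the circle},\qquad c(y)=\tfrac12(\cos y+\cos2y).$$

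The coupling is additive, centered, and spanned by two Koopman eigenfunctions. There is no feedback, so $R=0$ in (1.1). That model therefore gives a centered Gaussian value at time 1, and predicts $\mathbb E\sin x(1)=0$.

For $s_1<s_2<s_3$, however,

$$\mathbb E\prod_{i=1}^3c(y_{s_i})=\frac1{64}\sum_{\substack{k_i\in\{\pm1,\pm2\}\\k_1+k_2+k_3=0}}e^{-k_1^2(s_2-s_1)-k_3^2(s_3-s_2)}>0.$$

The full system thus has $\mathbb E\sin x(1)=-c_0\epsilon^3+O(\epsilon^5)$ with $c_0>0$. Adding Gaussian levels cannot remove this error. Theorem 2.1 removes it with $p=3$.

## 3. Construction of the Hidden Layer

### 3.1 Feedback as a Sequence of Rare Events

Call a unit time interval a *step*, and call the path $\omega$ of $(y,M)$ over a step a *segment*. Let $f_s$ be the flow of $F$, and put $Sv=v\circ f_1$. For $\alpha\le m$, define

$$\mathsf A_\alpha(s)v=(f_s^*C_\alpha)\cdot\nabla v,\qquad d\zeta^\alpha=c_\alpha(y)\,ds,$$

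$$\mathsf A_{m+\alpha}(s)v=(b_\alpha\circ f_s)\,v,\qquad d\zeta^{m+\alpha}=dM^\alpha,$$

where $f_s^*$ is the pullback of vector fields. Expand $\mathsf A_\alpha(s)=\sum_{i\ge0}s^i\mathsf A_{\alpha,i}$.

A *word* $\iota=((\alpha_1,i_1),\dots,(\alpha_j,i_j))$ has length $|\iota|=j$ and degree $[\iota]=i_1+\dots+i_j$. We keep only words whose letters have $i\le n_0=\lceil2p\ell\rceil$. Set

$$\mathsf A_\iota=\mathsf A_{\alpha_1,i_1}\cdots\mathsf A_{\alpha_j,i_j},\qquad g_\iota=\mathsf A_\iota1,\qquad I_\iota=\int_{0<s_1<\dots<s_j<1}\prod_{e=1}^j s_e^{i_e}\,d\zeta^{\alpha_e}_{s_e}.$$

The integrals are Itô integrals, and we fix Borel versions of them [20]. A *forcing word* $\kappa$ uses only indices $\alpha\le m$. Its integral $I_\kappa(\eta)$ is defined for any admissible forcing and has modulus at most 1. Let $X(x,\eta)$ be the time-one solution of (2.2).

**Lemma 3.1.** *The coefficients of $\mathsf A_\iota$, and their derivatives of any fixed order, are $O(2^{-[\iota]})$. For $0\le j\le p$, and uniformly in $x,y,\eta$,*

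$$\Big|v(X(x,\eta))-\sum_{|\kappa|\le j}\epsilon^{|\kappa|}I_\kappa(\eta)\,\mathsf A_\kappa Sv(x)\Big|\le C\epsilon^{j+1}\|v\|_{C^{j+1}}, \tag{3.1}$$

$$\mathbb E_y\Big|w_1-1-\sum_{1\le|\iota|\le p}\epsilon^{|\iota|}g_\iota(x)I_\iota\Big|\le C\epsilon^{p+1}. \tag{3.2}$$

The proof is in Appendix A.

For continuous martingales, the Burkholder–Davis–Gundy constant in $L^q$ is at most $2\sqrt q$ when $q\ge2$ [18]. Hence $\|I_\iota\|_{L^q}\le(2\sqrt q)^{|\iota|}$. Choose $q=2(p+1)\ell$ and $r=2e\sqrt q$, and put

$$\bar I_\iota=I_\iota\mathbf 1_{\{|I_\iota|\le r^{|\iota|}\}}.$$

The Markov and Cauchy–Schwarz inequalities give $\mathbb E_y|I_\iota-\bar I_\iota|\le Ce^{-q/2}=C\epsilon^{p+1}$. For a segment that starts at $y$, define

$$s_\iota=\frac{\bar I_\iota-\mathbb E_y\bar I_\iota}{2r^{|\iota|}}\in[-1,1],\qquad \theta=\epsilon r=O(\epsilon\sqrt\ell).$$

A *mark* $a$ is either $0$, of order $|a|=0$, or a pair $(\iota,\pm)$ with $1\le|\iota|\le p$, of order $|a|=|\iota|$. To each mark we attach a probability kernel on segments and a probability:

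$$K_0(y,\cdot)=\mathbb P_y,\qquad K_{\iota,\pm}(y,\cdot)=(1\pm s_\iota)\,\mathbb P_y,$$

$$q_0=1-\sum_\iota\gamma_\iota,\qquad q_{\iota,\pm}(x)=\tfrac12\gamma_\iota\pm\theta^{|\iota|}g_\iota(x),\qquad \gamma_\iota=C_1\theta^{|\iota|}2^{-[\iota]}.$$

We choose $C_1$ so that $\theta^{|\iota|}|g_\iota|\le\gamma_\iota/4$. For small $\epsilon$, the $q_a(x)$ then form a probability vector. A nonzero mark has total probability $O(\theta)$, and only its sign depends on $x$.

Since $\mathbb E_yw_1=1$, taking expectations inside (3.2) shows that centering the $\bar I_\iota$ costs only $O(\epsilon^{p+1})$. Consequently,

$$\Big\|\,w_1\mathbb P_y-\sum_a q_a(x)K_a(y,\cdot)\Big\|_{\rm TV}\le C\epsilon^{p+1}. \tag{3.3}$$

### 3.2 A Model with Finite Memory

Let $L=\lceil\tau(1+(p+1)\ell)\rceil$, so that (2.3) is at most $\epsilon^{p+1}$ at time $L$. An *epoch* consists of $L$ steps. A *block* consists of $p+1$ epochs, and so has $h=(p+1)L$ steps.

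To each epoch we attach independent variables $Y\sim\nu$ and $U_0,\dots,U_L$, the latter uniform on $[0,1]$. By maximal coupling and the randomization lemma [15, 19], there is a Borel function of $(y,Y,U_0)$ that produces a *tentative path* of $L$ segments with two properties:

- its law is $\mathbb P_y$;
- its endpoint differs from $Y$ with probability $\|P_L(y,\cdot)-\nu\|_{\rm TV}$.

The *seed* $\xi_j$ of block $j$ collects these variables for its $p+1$ epochs. The seeds are independent, with a common law $\mu$.

In the **marked model**, step $n$ begins by drawing a mark $a_n$ with probabilities $q_a(x(n-1))$, using fresh randomness. Within an epoch, we follow the tentative path from the epoch's starting point for as long as the marks are zero. From the first nonzero mark onward, the $i$th segment of the epoch is drawn from $K_{a_n}$ at the current endpoint, by means of $U_i$. The segment then drives (2.1a). A fictitious block 0, without marks, supplies $y(0)$ as the variable $Y$ of its last epoch.

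The **finite-memory model** differs from it by two rules.

- *Reset.* After an epoch whose marks are all zero, the next epoch starts from the former's $Y$.
- *Overflow.* Once the marks of a block have total order greater than $p$, the forcing is set to zero for the rest of that block. The next block starts from a fixed point $y_*$.

The *pattern* $\pi_j$ of block $j$ is the list of its marks so far, or the symbol $*$ after an overflow. A block that does not overflow has at most $p$ nonzero marks, so at least one of its epochs ends with a reset. The starting point of block $j$ is therefore a function of $(\xi_{j-1},\pi_{j-1})$. It follows that

$$\text{the forcing }\eta_n\text{ in block }j\text{ is a function of }(n\bmod h,\ \xi_{j-1},\pi_{j-1},\xi_j,\pi_j). \tag{3.4}$$

### 3.3 Cyclic Cubature

A *diagram* assigns to each step a mark $a_n$ and a possibly empty forcing word $\kappa_n$. Its order is $\sum_n(|a_n|+|\kappa_n|)$. A block is *active* if it contains a nonzero mark or a nonempty word.

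A *cluster* is a diagram of order at most $p$ on $b$ consecutive active blocks, preceded by a block without marks. Necessarily $b\le p$. By (3.4), its *amplitude*

$$\prod_n I_{\kappa_n}(\eta_n) \tag{3.5}$$

is a bounded Borel function of $b+1\le p+1$ consecutive seeds. Up to translation by blocks, there are at most $C(hn_0)^p$ clusters. At second order, the mean amplitudes encode the covariance and linear response that enter the WL equation.

Give $\xi_j$ the *color* $j\bmod(p+1)$. The seeds of any one cluster then have distinct colors. We use Richter's theorem [16]: given $M$ integrable real functions on a probability space, there is a probability measure with at most $M+1$ atoms that gives them the same integrals.

We define finitely supported laws $\hat\mu_0,\dots,\hat\mu_p$ in turn. At stage $i$, seeds of color $i'<i$ have law $\hat\mu_{i'}$, and those of color $i'>i$ have law $\mu$. Take each cluster, in each position modulo $p+1$ blocks in which it contains a seed of color $i$, and average its amplitude over its other seeds. This yields $M\le C(hn_0)^p$ functions of a single seed. Let $\hat\mu_i$ be a measure with at most $M+1$ atoms that gives them the same integrals as $\mu$.

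**The closure** is the finite-memory model with $\xi_j\sim\hat\mu_{j\bmod(p+1)}$. Its hidden state is

$$Z_n=\big(n\bmod(p+1)h,\ \xi_{j-1},\pi_{j-1},\xi_j,\pi_j\big).$$

There are at most $C(hn_0)^p$ patterns. Therefore

$$N\le Ch(hn_0)^{4p}\le C(\tau\ell^2)^{4p+1},$$

which is (2.6).

A transition advances the clock, draws a new seed if a block begins, and draws a mark. Its matrix is affine in the $q_a(x)$, so it has the form (2.5b) with

$$\epsilon R(x)=\sum_\iota\theta^{|\iota|}g_\iota(x)R_\iota,$$

where the $R_\iota$ are constant matrices with columns of $\ell^1$-norm at most 2. Lemma 3.1 gives the asserted derivative bounds. For words of one letter,

$$g_{(m+\alpha,i)}=\frac{(F\cdot\nabla)^ib_\alpha}{i!}.$$

## 4. How Many Hidden States Are Needed

For $\tau=1$, Theorem 2.1 uses at most $C\ell^{8p+2}$ states. The linear growth of the exponent cannot be avoided.

**Theorem 4.1.** *Let $p\ge3$ and $k=\lfloor(p-1)/2\rfloor$. For every sufficiently small $\epsilon$, there is a system $\dot x=\epsilon c(y)$, with $|c|\le1$, no feedback, and a hidden Markov process with $\tau=1$, for which the following holds.*

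*Consider any closure (2.5) whose transition matrix has columns with derivatives of orders $1,\dots,p+1$ bounded by 1 in $\ell^1$-norm. Suppose that it reproduces, to within $\epsilon^p$, all correlations of at most $4k$ factors $\sin x(t)$ and $\cos x(t)$ at integer times $t\le\ell$. Then*

$$N\ge c_p\,\ell^{\,k}.$$

The proof is in Appendix D. The derivative bound prevents a closure from storing hidden information in the fine digits of $\hat x$.

For small $\epsilon$, the closure of Theorem 2.1 satisfies both requirements. The worst-case number of states needed for accuracy $\epsilon^p$ is therefore

$$N=\big(\log(1/\epsilon)\big)^{\Theta(p)}.$$

## 5. Conclusions

Neither second-order truncation nor finite Koopman spectral content is needed for a Markovian closure with a linear hidden layer. Exponential mixing suffices at every order, with an error bound relative to the full system and a size that is polylogarithmic in the accuracy. Compared with (1.1), the noise in the hidden layer is discrete and the feedback on it is multiplicative.

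The hypotheses are not nested with those of [1]. We require analytic resolved dynamics and, when there is feedback, noise in the directions in which it acts. Deterministic chaotic hidden dynamics is not covered. For chaotic $F$, the factor $\Gamma_T$ limits (2.7) to times of order $\log(1/\epsilon)$.

Finally, this is an existence and complexity result. It does not provide an efficient way to estimate the library from data, and the constant in the exponent of (2.6) is not optimized.

## Appendix A. Proof of Lemma 3.1

Since $|F|\le\rho/10$, the flow $f_s(z)$ is holomorphic for $|s|<5/2$ and $\operatorname{dist}(z,\mathcal X)<3\rho/4$. It moves $z$ by at most $|s|\rho/10$. By Cauchy's estimates, the functions

$$(f_s^*C_\alpha)(z)=Df_{-s}(f_sz)\,C_\alpha(f_sz)\qquad\text{and}\qquad b_\alpha(f_sz)$$

are bounded for $|s|\le2$ and $\operatorname{dist}(z,\mathcal X)<\rho/4$. On the $\rho/8$-neighborhood of $\mathcal X$, their $i$th Taylor coefficients in $s$ are therefore $O(2^{-i})$, together with all $z$-derivatives of fixed order. This proves the first assertion.

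Put $z_s=f_{-s}(x_s)$ for $0\le s\le1$. This curve stays within $\rho/10$ of $\mathcal X$. Moreover $f_1(z_s)=f_{1-s}(x_s)\in\mathcal X$, so $Sv$ is defined near it. It has finite variation and solves

$$\dot z_s=\epsilon\sum_\alpha(f_s^*C_\alpha)(z_s)\,c_\alpha(y_s).$$

By (2.4) and the product rule, any smooth $V$ satisfies

$$w_tV(z_t)=V(x)+\epsilon\sum_{\alpha=1}^{2m}\sum_{i\ge0}\int_0^t w_s\,(\mathsf A_{\alpha,i}V)(z_s)\,s^i\,d\zeta^\alpha_s. \tag{A.1}$$

For (3.1), use the same identity with $w\equiv1$, with $\alpha\le m$ only, with $\eta$ in place of $c(y)$, and with $V=Sv$. Apply it $j+1$ times. The remainder is at most

$$C\epsilon^{j+1}\|v\|_{C^{j+1}}\sum_{|\kappa|=j+1}2^{-[\kappa]},$$

and the sum is bounded.

For (3.2), apply (A.1) $p+1$ times with $V=1$. We have $\sup_{s\le1}\|w_s\|_{L^2}\le C$. Integration against $s^i\,d\zeta^\alpha$ does not increase the norm $\sup_{s\le1}\|\cdot\|_{L^2}$, because $|c_\alpha|\le1$ and $d\langle M^\alpha\rangle\le ds$. The remainder is thus $O(\epsilon^{p+1})$ in $L^2$.

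In both expansions, discarding the words that contain a letter with $i>n_0$ costs a factor $C\epsilon2^{-n_0}\le C\epsilon^{p+1}$. ∎

## Appendix B. Proof of Theorem 2.1

It remains to prove (2.7). Write $\Gamma=\Gamma_T$, and set $\bar q_0=1$ and $\bar q_{\iota,\pm}=\gamma_\iota$. Then $q_a(x)\le\bar q_a$, and the derivatives of $q_a$ are $O(\bar q_a)$.

A list of marks of total order $s$ has at most $s$ nonzero entries. On any $H\le(2p+2)h$ steps, this gives

$$\sum_{\text{lists of order }s}\ \prod_n\bar q_{a_n}\le(C_2\theta h)^s. \tag{B.1}$$

We may assume that $C_2\theta h\le1/2$. Otherwise $\epsilon(\tau\ell)^2$ is bounded below, and (2.7) is trivial for large $C$.

**Step 1. The finite-memory model with seed law $\mu$ is close to the full system.**

Consider the marked model, and condition on the earlier marks and segments. The next segment has law $\sum_aq_a(x)K_a(y,\cdot)$. Indeed, the tentative path is Markov, and the marks depend on it only through segments that have already been used. By (3.3), the marked model and the full system are within $CT\epsilon^{p+1}$ in total variation on $[0,T]$.

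Now run the marked and finite-memory models with the same randomness. They agree until the first overflow, or until the first epoch without marks whose tentative path does not end at $Y$. We bound the probabilities of these events in the finite-memory model.

Given all the seeds, a prescribed list of marks has probability at most $\prod_n\bar q_{a_n}$. By (B.1), a given block overflows with probability $\lesssim\epsilon^{p+1}$.

Next, fix patterns without overflow on blocks $j-1$ and $j$, and let only the seeds be random. Each segment of block $j$ is generated from an earlier variable $Y\sim\nu$ by uncoupled steps and by at most $2p$ kernels $K_a\le2K_0$. Its law is therefore at most $4^p\mathbb P_\nu$. This is also the bound used in Remark 2.5.

Likewise, the starting point of each epoch of block $j$ has law at most $4^p\nu$, and it is independent of that epoch's own variables. By (2.3), the tentative path misses $Y$ with probability at most $4^p\epsilon^{p+1}$.

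Sum over the patterns with weights $\prod_n\bar q_{a_n}$, whose total is at most 2, and then over the blocks. The finite-memory model and the full system are at total variation distance $\lesssim T\epsilon^{p+1}$ on $[0,T]$.

**Step 2. Conditional expectations are smooth.**

Let the seeds be independent, with arbitrary laws. Fix a block boundary and the hidden state there. Let $u(x)$ be the expectation of the product $\Phi$ of all later test functions, given the resolved state $x$. We claim that

$$\|u\|_{C^{p+1}}\le C\,\Gamma^{p+1}(1+\theta T)^{(p+1)/2}. \tag{B.2}$$

For fixed seeds and marks, the forcing does not depend on $x$. Thus $u$ is the average over the seeds of $\sum_{(a_n)}e^{\mathcal L}\Phi$, where

$$\mathcal L=\sum_n\log q_{a_n}(x(n-1)).$$

The derivatives of $\log q_a$ are bounded, and they vanish for $a=0$. Let $\mathcal N$ be the number of nonzero marks. It is binomial, with mean $O(\theta T)$. For $1\le|\beta|\le p+1$, the chain rule gives

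$$|\partial^\beta\Phi|\le C\Gamma^{|\beta|},\qquad|\partial^\beta\mathcal L|\le C\Gamma^{|\beta|}\mathcal N.$$

For $|\beta|=1$ we need a better bound. Since $\sum_a\nabla q_a=0$, the terms of $\partial^\beta\mathcal L$ are martingale differences given the seeds. Their square function is at most $C\Gamma\sqrt{\mathcal N}$. Burkholder's inequality handles this case, and the preceding bound handles $|\beta|\ge2$. In all cases,

$$\|\partial^\beta\mathcal L\|_{L^{p+1}}\le C\big(\Gamma\sqrt{1+\theta T}\big)^{|\beta|}.$$

Differentiating $e^{\mathcal L}\Phi$ and applying Hölder's inequality proves (B.2).

**Step 3. Expansion over a window.**

Take a window of at most $2p+2$ consecutive blocks, cut at time $T$ if necessary, and number its steps $1,\dots,H$. Fix the state at its beginning and the seeds inside it. Let $u$ be the function of Step 2 at its end. It depends on the seed and pattern of the last block, and it equals 1 if the window ends at $T$.

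Let $\psi_n$ be the product of the test functions observed at the end of step $n$, with $\psi_n=1$ if there are none. For a list of marks, define

$$\mathsf U_nv(x)=q_{a_n}(x)\,(\psi_nv)\big(X(x,\eta_n)\big).$$

The conditional expectation of the remaining test functions is $\sum_{(a_n)}\mathsf U_1\cdots\mathsf U_Hu$. We claim that it equals

$$\sum_{\substack{\text{diagrams}\\ \text{of order}\ \le p}}\Big(\prod_nI_{\kappa_n}(\eta_n)\Big)\,\mathsf B_1\cdots\mathsf B_Hu,\qquad \mathsf B_nv=\epsilon^{|\kappa_n|}q_{a_n}\mathsf A_{\kappa_n}S(\psi_nv), \tag{B.3}$$

up to an error $\lesssim\Gamma^C\epsilon^{p+1}\sup\|u\|_{C^{p+1}}$. The error bound is uniform in the seeds, and the operators $\mathsf B_n$ do not involve them.

By (B.1), lists of order greater than $p$ contribute $\lesssim\epsilon^{p+1}$. Fix a list of order $s\le p$, and put $p'=p-s$. Let $\mathsf U_n^{\le i}$ be the expansion of $\mathsf U_n$ given by (3.1), with words of length at most $i$. Let $G_n^{(i)}$ collect the terms of total word length $i$ in the resulting expansion of $\mathsf U_n\cdots\mathsf U_Hu$.

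In each such term, all but at most $p+k$ factors equal $q_0S$. Every power of $S$ that occurs has norm at most $C\Gamma^{p+1}$ on $C^e(\mathcal X)$ for $e\le p+1$. The factor $\mathsf A_\kappa S$ loses $|\kappa|$ derivatives and has norm $O(2^{-[\kappa]})$. Hence, for $e+i\le p+1$,

$$\|G_n^{(i)}\|_{C^e}\le C\Gamma^C(\epsilon H)^i\Big(\prod_{n'\ge n}\bar q_{a_{n'}}\Big)\|u\|_{C^{p+1}}. \tag{B.4}$$

Telescoping gives the identity

$$\mathsf U_1\cdots\mathsf U_Hu-\sum_{i\le p'}G_1^{(i)}=\sum_{n=1}^H\mathsf U_1\cdots\mathsf U_{n-1}\sum_{i\le p'}\big(\mathsf U_n-\mathsf U_n^{\le p'-i}\big)G_{n+1}^{(i)}.$$

In the supremum norm, $\|\mathsf U_n\|\le\bar q_{a_n}$. Apply (3.1) with $j=p'-i$, and (B.4) with $e=p'-i+1$. The right-hand side is then

$$\lesssim\Gamma^C\epsilon^{p'+1}\|u\|_{C^{p+1}}\prod_n\bar q_{a_n}.$$

Summing over the lists of order $s$ supplies a further factor $\lesssim\epsilon^s$, by (B.1). This proves the claim.

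**Step 4. Replacing one seed.**

We pass from seed law $\mu$ to the closure one color at a time, in the order of Section 3.3. Within a color, we replace one seed at a time. Suppose that the law of $\xi_j$, of color $i$, is changed from $\mu$ to $\hat\mu_i$.

Apply Step 3 to the window of blocks $j-p,\dots,j+p+1$, conditioning on everything before it. If $j\le p$, start the window at block 1 and leave $\xi_0$ random. Block 0 and the blocks after time $T$ count as inactive. Neither the law of the conditioning variables nor the function $u$ is affected by the change.

Fix a diagram in (B.3). It has at most $p$ active blocks. We can therefore take the last inactive block $j_-\le j$ and the first inactive block $j_+\ge j+1$. They satisfy $j_-\ge j-p$ and $j_+\le j+p+1$.

By (3.4), the corresponding term is a product of three factors:

1. the integrals from blocks before $j_-$, which involve only seeds of index less than $j_-$;
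2. the integrals from blocks strictly between $j_-$ and $j_+$, which involve only $\xi_{j_-},\dots,\xi_{j_+-1}$;
3. the integrals from blocks after $j_+$, multiplied by $\mathsf B_1\cdots\mathsf B_Hu$, which involve only seeds of index at least $j_+$.

These factors are independent, and only the second can involve $\xi_j$. It is either 1 or the amplitude of a cluster. In that cluster, $\xi_j$ is the only seed of color $i$, and the others have exactly the laws used to define $\hat\mu_i$. Its expectation is therefore unchanged.

Thus the whole sum (B.3) has the same expectation before and after the replacement. By Steps 2 and 3, the correlation function changes by

$$\lesssim\Gamma^C(1+\epsilon T)^{(p+1)/2}\epsilon^{p+1}.$$

At most $T+1$ seeds matter up to time $T$. Adding these changes to the error of Step 1 proves (2.7). ∎

## Appendix C. Proof of Corollary 2.2

In case 1, Gronwall's inequality gives $\Gamma_T\le Ce^{CT}$. In case 2, $\Gamma_T=1$. Both bounds then follow from (2.7).

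In case 3, Eq. (2.2) contracts distances at rate $\lambda/2$ for small $\epsilon$. The variational equations give $\sup_T\Gamma_T\le C$.

**Step 1. The finite-memory model forgets its state.**

Start two copies at a block boundary, from arbitrary resolved and hidden states. The seed laws may be arbitrary. Give the copies the same new seeds and the same words in their marks. This is possible because the probabilities $\gamma_\iota$ do not depend on $x$. Couple the signs maximally, so that at a given step they differ with probability at most $C\theta|x-x'|$.

Let $T_1\lesssim1$ be a multiple of $h$ with $T_1\ge2h+C\ell$. Consider a stretch of $T_1$ steps, aligned with the blocks, in which all marks are zero. The two forcings agree after its first block. At its end, the hidden states agree and $|x-x'|\le\epsilon^{p+1}$.

From then on, the distance decays geometrically for as long as the signs agree. The probability of any later disagreement is therefore $O(\epsilon^{p+1})$.

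Among $p+1$ successive stretches, one is free of marks except with probability $(C\theta T_1)^{p+1}\lesssim\epsilon^{p+1}$. Put $T_0=(p+1)T_1$. Correlations observed more than $T_0$ after the start thus depend on the starting state only by an amount $\lesssim\epsilon^{p+1}$.

**Step 2. Comparison at late times.**

Under uniform mixing, Step 1 of Appendix B applies from any initial pair $(x,y)$, with the first block started at $y$.

Let $s$ be a multiple of $(p+1)h$, and take a group of observation times in $[s+T_0,s+T_2]$, with $T_2\lesssim1$. Restart the finite-memory model at time $s$ from $x_0$, with its standard initialization and seed law $\mu$. Call the resulting correlation the reference value.

Given the state at time $s$, the conditional correlation of the full system is within $\lesssim\epsilon^{p+1}$ of the reference value. This follows from Step 1 of Appendix B and Step 1 above. The same holds for the closure, by Step 1 above and Step 4 of Appendix B.

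Finally, split $t_1,\dots,t_k$ into groups wherever a gap exceeds $T_0+(p+1)h$. Each group has length $\lesssim1$. Condition successively, beginning with the last group, and replace each group by its reference value. If the first group begins before $T_0$, apply (2.7) to it directly. There are at most $k$ groups, so the total error is $\lesssim\epsilon^{p+1}$. ∎

## Appendix D. Proof of Theorem 4.1

**Step 1. A hidden process with an echo.**

Let $L=2\lfloor\ell/8\rfloor$. The hidden state is

$$y=(\phi,\varsigma)\in(\mathbb R/L\mathbb Z)\times\{\pm1\}^L,\qquad c(y)=\varsigma_{\lfloor\phi\rfloor}.$$

The phase $\phi$ advances at unit speed. At the times of a Poisson process of rate 1, the whole state is redrawn from the uniform law $\nu$. Then $\|P_t(y,\cdot)-\nu\|_{\rm TV}\le e^{-t}$, so (2.3) holds with $\tau=1$.

Put $\Delta_i=x(i+1)-x(i)$. For $k$-element subsets $A,A'$ of $\{0,2,\dots,L-2\}$, define

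$$\mathsf H_{AA'}=\mathbb E\Big[\prod_{i\in A}\sin\Delta_i\prod_{i\in A'}\sin\Delta_{L+i}\Big].$$

Condition on the Poisson times and on the phases. Two of these unit intervals read disjoint sets of signs unless their starting times agree modulo $L$. If $A\ne A'$, some interval has no partner. Flipping the signs that it reads reverses the product, so $\mathsf H_{AA'}=0$.

For $A=A'$, replace each $\sin\Delta_i$ by $\Delta_i$, at a total cost $O(\epsilon^{2k+2})$. The product becomes a polynomial in independent signs with nonnegative coefficients. Its conditional mean is therefore nonnegative.

With probability $e^{-2L}\ge\epsilon^{1/2}$, no redrawing occurs in $[0,2L]$. In that event $\Delta_{L+i}=\Delta_i$, and $\Delta_i/\epsilon$ is a convex combination of two independent signs. The conditional mean is then at least $2^{-k}\epsilon^{2k}$. Hence $\mathsf H$ is diagonal, with entries at least $c\,\epsilon^{2k+1/2}$.

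**Step 2. A closure gives a matrix of small rank.**

Let $\hat{\mathsf H}$ be the corresponding matrix for the closure. By the angle-difference formula, each entry is a signed sum of $4^k$ of the correlations named in the theorem. Thus

$$|\hat{\mathsf H}_{AA'}-\mathsf H_{AA'}|\le4^k\epsilon^p.$$

The Markov property gives

$$\hat{\mathsf H}_{AA'}=\mathbb E\Big[\prod_{i\in A}\sin\hat\Delta_i\;u_{A'}\big(\hat x(L),Z_L\big)\Big],$$

where $u_{A'}$ is the conditional expectation of the second product.

The increments of $\hat x$ depend only on the path of the chain. So $u_{A'}$ depends on $x$ only through at most $L$ transition matrices, and Leibniz's rule gives $|\partial_x^{p+1}u_{A'}|\le L^{p+1}$.

Also $|\hat x(L)-x_0|\le\epsilon L$. Replacing $u_{A'}(\cdot,z)$ by its Taylor polynomial of degree $p$ at $x_0$ therefore changes each entry by at most $(\epsilon L^2)^{p+1}\le\epsilon^p$. The resulting matrix $\tilde{\mathsf H}$ has rank at most $(p+1)N$.

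The matrices have size $\binom{L/2}{k}\le\ell^k$, and $p\ge2k+1$. Hence, in operator norm,

$$\|\tilde{\mathsf H}-\mathsf H\|\le C\ell^k\epsilon^p=o(\epsilon^{2k+1/2}).$$

For small $\epsilon$, the matrix $\tilde{\mathsf H}$ is therefore invertible, and

$$(p+1)N\ge\binom{L/2}{k}\ge c\,\ell^k.\qquad∎$$
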